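# Refutations in Linear Arithmetic: Exponential Lower Bounds for Branching, Cutting and Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a system of linear constraints has no solution, a solver must prove this. Integer programming and SMT solvers do so by branching on, deriving and learning inequalities that do not occur in the input. Unconditional lower bounds have been available only for restricted forms of this reasoning. We prove exponential lower bounds for the unrestricted combination. We first give Presburger formulas with $O(n)$ atoms whose refutations have size at least $2^n$, even with arbitrary new inequalities, congruences and integer quotients. We then give a pure integer program with $2n+2$ variables and $O(n)$ constraints whose refutations use at least $2^n$ different split disjunctions. This settles whether general branch-and-bound can need a number of nodes exponential in the dimension on compact pure integer programs. The bound also covers branch-and-cut with learning, and extends to a single knapsack equation. Finally, we prove a $2^{\Omega(n)}$ bound for linear real arithmetic, and for mixed 0/1 programs with coefficients in $\{0,\pm1\}$.

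## 1 Introduction

Solvers for linear arithmetic draw much of their strength from inventing constraints. An integer programming solver may branch on $\pi\cdot\bar v\le\pi_0\ \vee\ \pi\cdot\bar v\ge\pi_0+1$ for any integer vector $\pi$, add cutting planes, and learn from conflicts. An SMT solver may introduce new atoms and reuse what it has proved about them. Unless $\mathsf{NP}=\mathsf{coNP}$, some inputs defeat all these techniques. Exhibiting such inputs without assumptions is a long-standing task.

For each technique alone, much is known. Cutting-plane proofs can require superpolynomial length [17], also with split cuts [6]. For branching on general disjunctions, Dadush and Tiwari [5] proved a bound of $2^d/d$ in dimension $d$; see also [8]. Their polytope has exponentially many facets. Its short description needs continuous variables, on which branching is forbidden. This left open whether a *compact pure* integer program can be that hard. Gläser and Pfetsch [9] obtained the first superpolynomial bound for such programs, namely $2^{\Omega(L^{1/12-\varepsilon})}$ in the encoding length $L$.

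These branching bounds concern trees. Once disjunctions of inequalities can be learned and reused, one arrives at Krajíček's system R(CP) [13] and at DPLL(T) with new literals [18]. We know of no earlier superpolynomial lower bound for either system over linear arithmetic, on any class of inputs.

In this paper, we prove such bounds. The starting point is an idea of Akshay, Balasubramanian, Chakraborty and Zetzsche [1]. They show unconditionally that Skolem functions for Presburger specifications need exponentially large circuits, although the Boolean analogue is open. A short formula can multiply an unbounded variable by a number given by its bits, and so it involves exponentially many moduli. A small circuit contains only few primes. We apply this mismatch to proofs.

As an example, let $q\ge2$ and $k$ be given by their bits, and consider
$$q\cdot y+k\cdot(q\cdot x)=1,$$
with each product written out by doubling and adding. There is no integer solution, because $q$ divides the left side. A solver could argue modulo $q$, but it cannot afford every $q$. It could branch on $y+kx$, but this is a different linear form for every $k$. We show that there is no better way.

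**Our contributions.** We charge a proof only for its arithmetic steps, so our bounds hold for every method of propositional reasoning.

1. We give a tight bound for *Presburger formulas*.
   - (a) There are formulas with $O(n)$ atoms and coefficients of absolute value at most 2 whose cheapest refutation has cost exactly $2^n$ for large $n$ (Theorem 4.1). Refutations may use every clause valid over $\mathbb Z$, with congruences and nested quotients. Reasoning over $\mathbb R$ is free.
   - (b) The bound fails if large divisors are free, or if maxima may be introduced (Remark 4.4).
2. We give exponential bounds for *compact pure integer programs*.
   - (a) A program with $2n+2$ variables and $O(n)$ inequalities needs $2^n$ split disjunctions, which is $2^{\Omega(\sqrt L)}$. With $O(d^2)$ inequalities in dimension $d$, the bound is $2^{d-O(d/\log d)}$ (Theorem 5.1). This applies to general branching, to branch-and-cut with learning, and to R(CP) over the integers.
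   - (b) One knapsack equation in $d$ variables can need $2^{\Omega(d)}$ splits (Corollary 5.2).
3. We give a $2^{\Omega(n)}$ bound for *linear real arithmetic* and *mixed 0/1 programs* with $O(n)$ variables and constraints (Theorem 6.1). Here, branching on continuous variables is allowed too.

All our instances contain general integer or continuous variables. We prove nothing new about pure 0/1 programs or CNFs. In particular, the propositional problem for R(CP) is not settled here, and the bound of [9], which holds for 0/1 programs, is not subsumed.

*Structure.* Section 2 fixes notation and Section 3 defines the refutations. Sections 4, 5 and 6 treat Presburger formulas, pure integer programs and real variables. Section 7 concludes. Two side results are proved in the appendix.

*Related Work.* The lower bound in [1] combines formulas of doubly exponential period from [10] with a bound on the period of a circuit. Our Lemma 4.2 adapts the latter to a ring in which one prime is invertible. Alekseev [2] used a related count of primes against polynomial calculus with extension. Part and Tzameret [16] used large coefficients against resolution over linear equations. Their hard instance is refuted at once by inequalities.

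Dash, Dobbs, Günlük, Nowicki and Świrszcz [7] showed that covering a lattice-free set can require exponentially many split sets. They place different planar sets above the vertices of a cube, and the polytope of Section 5 has the same shape. What we add is a short description that remains hard when all its auxiliary variables are integer and available for branching.

For DPLL(T) without new atoms, exponential bounds follow by showing that each theory lemma excludes few assignments [11]. We count in the same way, but our assignments must cover all atoms that a solver could invent. Lemma 4.3 is related to the hiding sets of [12]. The use of expanders in Section 6 follows the tradition of [19].

## 2 Preliminaries

*Terms and formulas.* Over the integers, a *term* is a circuit with two kinds of gates: affine functions with integer coefficients, and $\mathsf{div}_m\colon a\mapsto\lfloor a/m\rfloor$ for constants $m\ge1$. These are the Presburger circuits of [1] without maximum and equality gates. Over the reals, a term is an affine form with real coefficients.

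An *atom* is $t\ge0$ or $t=0$ for a term $t$. Hence every literal can be written as $t\bowtie0$ with $\bowtie\ \in\{\ge,>,=,\ne\}$. A congruence $t\equiv r\pmod m$ with $0\le r<m$ is the atom $t-m\,\mathsf{div}_m(t)-r=0$. A *clause* is a disjunction of literals, and a *formula* is a Boolean combination of atoms. Our input formulas have no division gates.

*Two standard facts.* By the prime number theorem, the product of the primes between $2^n$ and $2^{n+1}$ is $e^{(1+o(1))2^n}$.

A graph on $n$ vertices has *expansion* $\eta$ if at least $\eta|A|$ edges leave every vertex set $A$ with $|A|\le n/2$. For some constant $\eta>0$, there is an explicit infinite family of cubic graphs with expansion $\eta$ [14].

## 3 Refutations in Linear Arithmetic

We use three measures, one for each kind of input. Each records only the arithmetic facts on which a proof depends.

**Presburger formulas.** A *$\mathbb Z$-lemma* is a clause that is true at every integer point.

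**Definition 3.1.** A *$\mathbb Z$-refutation* of $\varphi$ is a finite set $\Lambda$ of $\mathbb Z$-lemmas such that $\varphi\wedge\bigwedge\Lambda$ has no real solution when each division gate is read as a fresh real variable. Its *cost* is $|\Lambda|+\log_2D$, where $D$ is the product of the divisors of all division gates in $\Lambda$. A shared gate is counted once.

The theory lemmas of an unsuccessful DPLL(T) search [15] form a $\mathbb Z$-refutation, since a real solution would satisfy them and the input propositionally. A quotient variable $u$, introduced by $mu\le t\le mu+m-1$, is a division gate with two lemmas. Unconstrained fresh variables can be set to zero. Neither the length of a lemma nor the effort of verifying it is charged.

**Pure integer programs.** For $\pi\in\mathbb Z^d$ and $\pi_0\in\mathbb Z$, the set $\{\bar v\in\mathbb R^d\mid\pi_0<\pi\cdot\bar v<\pi_0+1\}$ is a *split set*. The corresponding *split disjunction* says that $\bar v$ lies outside it.

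**Definition 3.2.** For a polytope $P$ without integer points, $\mathrm{spl}(P)$ is the least number of split sets whose union contains $P$.

**Observation 3.3.** *Suppose each step of a refutation of $P$ is sound over the reals, given at most one split disjunction. Then the refutation has at least $\mathrm{spl}(P)$ steps.*

*Proof.* Otherwise, some point of $P$ satisfies all the disjunctions used. It then satisfies every derived statement, including the final contradiction. ∎

This covers branching on general disjunctions, also called stabbing planes [3]. It covers Chvátal–Gomory cuts, since rounding $\pi\cdot\bar v\le b$ uses the split with $\pi_0=\lfloor b\rfloor$. It also covers split cuts, conflict analysis, the rules of R(CP), and all combinations of these.

**Real and mixed formulas.** Let the variables range over $\mathbb R$, with some of them possibly declared integer. An *$\mathbb R$-lemma* is a clause that is true at every real point. An *integrality axiom* is a formula in the integer variables alone that is true at all their integer values.

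**Definition 3.4.** An *$\mathbb R$-refutation* of $\psi$ is a finite set $\Lambda$ of $\mathbb R$-lemmas such that $\psi$, $\Lambda$ and finitely many integrality axioms are propositionally contradictory.

Without integer variables, this captures DPLL(T) for real arithmetic with arbitrary new atoms. It also captures branch-and-cut proofs of a bound $\bar c\cdot\bar v\le0$, which refute the constraints together with $\bar c\cdot\bar v>0$:

- A split disjunction on the integer variables is an integrality axiom.
- A pruned leaf, or a branching on an arbitrary hyperplane, contributes one lemma.
- A split cut contributes two lemmas, one for each side of the split.
- Learning by resolution is propositional.

A proof with $K$ such steps therefore yields at most $2K$ lemmas.

## 4 Refutations of General Presburger Formulas

We first write out the example from Section 1. Let
$$\mathsf{step}(b,r,s,u):=(b=0\wedge s=2r)\vee(b=1\wedge s=2r+u).$$
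For $n\ge1$, the formula $\Phi_n$ is the conjunction of $z_0=0$, $y_n+z_n=1$ and, for $i=1,\dots,n$,
$$\mathsf{step}(q_i,x_{i-1},x_i,x_0),\quad\mathsf{step}(q_i,y_{i-1},y_i,y_0),\quad\mathsf{step}(k_i,z_{i-1},z_i,x_n).$$

Given the bits, let $q^{(i)}$ be the number with binary digits $1q_1\cdots q_i$. Let $k^{(i)}$ be the number with digits $k_1\cdots k_i$, with $k^{(0)}=0$. Put $q=q^{(n)}\in[2^n,2^{n+1})$ and $k=k^{(n)}\in[0,2^n)$. The real solutions of $\Phi_n$ are exactly the points where all $q_i,k_i$ are bits and
$$x_i=q^{(i)}x_0,\qquad y_i=q^{(i)}y_0,\qquad z_i=k^{(i)}qx_0,\qquad q(y_0+kx_0)=1.\tag{1}$$
Since $q\ge2$, none of them is integral.

**Theorem 4.1.** *Let $\Lambda$ be a $\mathbb Z$-refutation of $\Phi_n$, and let $D$ be the product of its divisors. Then $|\Lambda|\ge2^n$, or every prime between $2^n$ and $2^{n+1}$ divides $D$. For all sufficiently large $n$, the least cost of a $\mathbb Z$-refutation of $\Phi_n$ is exactly $2^n$.*

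For the proof, fix a prime $p$ with $2^n<p<2^{n+1}$ that does not divide $D$. We look for a solution of $\Phi_n\wedge\bigwedge\Lambda$ in the ring $R=\mathbb Z[1/p]$. There are two ingredients.

**Ingredient I: Division in $R$.** Let $m$ be coprime to $p$. Every $a\in R$ can be written uniquely as $a=mg+r$ with $g\in R$ and $r\in\{0,\dots,m-1\}$. Indeed, for $a=c/p^e$ the condition on $r$ is $rp^e\equiv c\pmod m$.

Define $\mathsf{div}_m(a):=g$. By uniqueness, this agrees with $\lfloor a/m\rfloor$ on integers, and
$$\mathsf{div}_m(a+mg')=\mathsf{div}_m(a)+g'\qquad(a,g'\in R).\tag{2}$$
Thus every term of $\Lambda$ has a value at each point with coordinates in $R$. At integer points, this is its usual value.

**Lemma 4.2.** *For each term $t$ of $\Lambda$, there is a rational linear form $t^\circ$ such that*
$$t(\bar v+D\bar g)=t(\bar v)+D\,t^\circ(\bar g)$$
*for all vectors $\bar v,\bar g$ over $R$.*

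*Proof.* Order the division gates topologically, and let $D_j$ be the product of the first $j$ divisors. We show by induction on $j$ that every term using only the first $j$ division gates satisfies the identity with $D_j$ in place of $D$, and that $D_jt^\circ$ has integer coefficients.

This is clear for variables. It is preserved by integer affine combinations, and by passing from $D_{j-1}$ to its multiple $D_j$. It remains to treat the $j$-th gate, say $\mathsf{div}_m(t)$. By induction,
$$t(\bar v+D_j\bar g)=t(\bar v)+m\cdot(D_{j-1}t^\circ)(\bar g),$$
and $(D_{j-1}t^\circ)(\bar g)\in R$. By (2), the form $t^\circ/m$ has the required properties. ∎

**Ingredient II: One line for each $k$.** Fix the bits $q_i$ so that $q=p$. For $0\le k<2^n$, define vectors $\bar c_k$ and $\bar d_k$ by their coordinates:

| | bits | $x_i$ | $y_i$ | $z_i$ |
|---|---|---|---|---|
| $\bar c_k$ | those of $p$ and $k$ | $0$ | $q^{(i)}/p$ | $0$ |
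| $\bar d_k$ | $0$ | $q^{(i)}$ | $-kq^{(i)}$ | $pk^{(i)}$ |

By (1), the whole line $\bar c_k+\mathbb R\bar d_k$ satisfies $\Phi_n$. By Lemma 4.2, for integers $T$ we have
$$t(\bar c_k+TD\bar d_k)=t(\bar c_k)+TD\,t^\circ(\bar d_k).$$
The sign of this value is constant for large $T$. We say that a literal or clause *holds along $k$* if it is true at these points for all large $T$. Otherwise it is false for all large $T$, and we say that it *fails along $k$*.

**Lemma 4.3.** *Each clause of $\Lambda$ fails along at most one $k$.*

*Proof.* Suppose a clause fails along $k$ and along $k'\ne k$. Its negation is a conjunction of literals $t\bowtie0$ that all hold along both. We construct an integer point that satisfies these literals.

As $0<|k'-k|<p$ and $p\nmid D$, infinitely many positive integers $j$ satisfy $Dj(k'-k)\equiv1\pmod p$. For such a $j$ and an integer $A$, put
$$\bar u=\bar c_k+D\Big(\big(A-\tfrac jp\big)\bar d_k+\tfrac jp\,\bar d_{k'}\Big).$$
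The bit coordinates of $\bar u$ are those of $\bar c_k$. The others are
$$x_i=DAq^{(i)},\qquad y_i=q^{(i)}\Big(\frac{1-Dj(k'-k)}p-DAk\Big),\qquad z_i=D\big((pA-j)k^{(i)}+jk'^{(i)}\big).$$
So $\bar u$ is an integer point. By Lemma 4.2,
$$t(\bar u)=t(\bar c_k)+D\big(A-\tfrac j p\big)t^\circ(\bar d_k)+D\tfrac jp\,t^\circ(\bar d_{k'}).$$

First consider the literals with $t^\circ(\bar d_k)=0$. For these, $t(\bar c_k)\bowtie0$ holds, and $t(\bar u)$ does not depend on $A$.

- If $\bowtie$ is $\ge$ or $>$, then $t^\circ(\bar d_{k'})\ge0$, because the literal holds along $k'$. Hence $t(\bar u)\ge t(\bar c_k)$.
- If $\bowtie$ is $=$, then $t^\circ(\bar d_{k'})=0$ for the same reason. Hence $t(\bar u)=0$.
- If $\bowtie$ is $\ne$, then $t(\bar u)=0$ for at most one $j$.

Fix $j$ outside the finitely many exceptions. Then all these literals hold at $\bar u$.

For each remaining literal and all large $A$, the value $t(\bar u)$ has the sign of $t^\circ(\bar d_k)$. This is the sign of $t$ along $k$, so these literals hold too. The clause is therefore false at an integer point, which is impossible for a $\mathbb Z$-lemma. ∎

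*Proof of Theorem 4.1.* Suppose a prime $p$ as above exists and $|\Lambda|<2^n$. By Lemma 4.3, there is a $k$ along which all of $\Lambda$ holds. For large $T$, the point $\bar c_k+TD\bar d_k$, together with the values of the division gates in $R$, is a real solution of $\Phi_n\wedge\bigwedge\Lambda$. This contradicts Definition 3.1 and proves the first statement.

If all primes between $2^n$ and $2^{n+1}$ divide $D$, then $\log_2D\ge(\log_2e-o(1))2^n$. So in both cases the cost is at least $2^n$ for large $n$.

Conversely, the $2^n$ lemmas $y_0+kx_0\le0\ \vee\ y_0+kx_0\ge1$ exclude all points of the form (1), and they use no division. ∎

**Remark 4.4.** The formula $\Phi_n$ has a refutation with $O(n)$ lemmas if (a) the size of divisors is not charged, or (b) terms may contain maximum gates. See Appendix A. In particular, counting primes is a necessary part of the theorem.

## 5 Refutations of Pure Integer Programs

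We now bound the variables and replace the disjunctions by inequalities. Split disjunctions cannot express congruences, so a single modulus will suffice.

**The hard polytopes.** Let $n=hr$ with $h,r\ge1$, and put $N=2^n$. The variables are $x$, $y$, $z_j$ and $k_{j,i}$, for $0\le j<r$ and $0\le i<h$. We regard $k_{j,0},\dots,k_{j,h-1}$ as the bits of the $j$-th digit of a number $k$ in base $2^h$.

For $0\le a<2^h$ with bits $a_0,\dots,a_{h-1}$, let
$$\Delta_j(a)=\sum_{i:\,a_i=0}k_{j,i}+\sum_{i:\,a_i=1}(1-k_{j,i}).$$
On bit vectors, this is $0$ if the $j$-th digit equals $a$, and at least $1$ otherwise. The polytope $P_{n,h}$ is given by
$$0\le k_{j,i}\le1,\qquad0\le x\le N,\qquad|z_j-Nax|\le N^3\Delta_j(a)\quad\text{for all }j,a,$$
$$Ny+\sum_j2^{hj}z_j=N/2.$$
It has $n+r+2$ variables and $O(n+2^hr)$ inequalities. Its coefficients are integers of $O(n)$ bits.

**Theorem 5.1.** *The polytope $P_{n,h}$ has no integer point, and $2^n\le\mathrm{spl}(P_{n,h})\le2^n+n$.*

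For $h=1$, there are $2n+2$ variables and $O(n)$ nonzero coefficients. The encoding length is $L=O(n^2)$, so the bound is $2^{\Omega(\sqrt L)}$. For $r=2^h$, the dimension is $d=n+O(n/\log n)$ and there are $O(d^2)$ inequalities. The bound is then $2^{d-O(d/\log d)}$. By Observation 3.3, these bounds hold for branch-and-cut with learning and for R(CP), with no restriction on the coefficients in the proof.

*Proof.* Consider a point of $P_{n,h}$ at which all $k_{j,i}$ are bits. Let $\kappa_j$ be the digits and $k=\sum_j2^{hj}\kappa_j$. The constraints give $z_j=N\kappa_jx$, and hence $y+kx=\frac12$. So the point is not integral. Moreover, the $n$ split sets $0<k_{j,i}<1$ and the $N$ split sets $0<y+kx<1$ cover the polytope.

*Step I: Points to be covered.* For integers $0\le k,t<N$, let $\bar v(k,t)$ have the bits of $k$ and
$$x=t,\qquad y=\tfrac12-kt,\qquad z_j=N\kappa_jt.$$
This point lies in $P_{n,h}$, since $N|\kappa_j-a|t\le N^3$ for every digit $a$.

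*Step II: What one split covers.* Let $\pi$ have coefficients $\alpha,\beta,\gamma_j$ at $x,y,z_j$. Then
$$\pi\cdot\bar v(k,t)=\frac\beta2+b(k)+t\,\sigma(k),\qquad\sigma(k)=\alpha-\beta k+N\sum_j\gamma_j\kappa_j,$$
where $b(k)\in\mathbb Z$ is the contribution of the bits.

If $\beta$ is even, this value is an integer, so the split set contains none of our points. Let $\beta$ be odd. Then $\sigma(k)=0$ implies $\beta k\equiv\alpha\pmod N$, which holds for only one $k\in[0,N)$. For every other $k$, we have $|\sigma(k)|\ge1$. The split set then contains $\bar v(k,t)$ for at most one $t$.

*Step III: Counting.* Take fewer than $N$ split sets. Some $k$ has $\sigma(k)\ne0$ for all those with odd $\beta$. Each split set contains at most one of the $N$ points $\bar v(k,0),\dots,\bar v(k,N-1)$. Thus one of these points is uncovered. ∎

**Simpler programs.** The hardness survives two standard reformulations. The proof is in Appendix B.

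**Corollary 5.2.** *For each $n$, there is a polytope $Q$ without integer points and with $\mathrm{spl}(Q)\ge2^n$, of each of the following kinds:*

- *(a) $Q=\{\bar s\ge0\mid\bar a\cdot\bar s=b\}$, with $O(n)$ variables and positive integer coefficients of $O(n^2)$ bits.*
- *(b) $Q$ has $O(n^2)$ variables and constraints, and all its data lie in $\{0,\pm1,\pm2\}$.*

## 6 Refutations with Real Variables

The proofs above produce a real solution that the refutation has overlooked. For a formula that is already unsatisfiable over $\mathbb R$, we need a truth assignment that comes from no point at all. We again let bits choose among exponentially many linear maps.

**The hard programs.** Let $G=(V,E)$ be a cubic graph with $n\ge4$ vertices, and let $\delta(u)$ be the set of edges at $u$. Informally, each edge $e$ gives a weight $z_e$ to one of its ends, and $w_u$ is at most what $u$ receives.

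The variables $z_e$ and $w_u$ are real. For $u\in e$, the variable $o_{e,u}$ is binary. The constraints are
$$0\le z_e\le1,\qquad w_u\ge0,\qquad0\le o_{e,u}\le1,\qquad o_{e,u}+o_{e,u'}=1\quad\text{for }e=\{u,u'\},$$
$$w_u\le\sum_{e\in S}z_e+\sum_{e\in\delta(u)\setminus S}o_{e,u}\qquad\text{for all }u\in V,\ S\subseteq\delta(u).$$

The objective $\tau=\sum_uw_u-\sum_ez_e$ has maximum $0$. To see that $\tau\le0$, choose $S=\{e\in\delta(u)\mid o_{e,u}=1\}$ at each $u$ and add the inequalities.

Let $\Psi_G$ be the conjunction of the constraints, the clauses $o_{e,u}=0\vee o_{e,u}=1$, and $\tau>0$. It has $O(n)$ atoms and no real solution.

**Theorem 6.1.** *If $G$ has expansion $\eta$, then every $\mathbb R$-refutation of $\Psi_G$ has at least $2^{\eta n/2}$ lemmas. This holds even if the $o_{e,u}$ are declared integer.*

On cubic expanders, DPLL(T) with new atoms therefore needs $2^{\Omega(n)}$ lemmas. Likewise, branch-and-cut needs $2^{\Omega(n)}$ steps to prove that the optimum is $0$. One lemma per choice of the bits suffices, so the exponent is tight up to a constant factor.

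Fix an $\mathbb R$-refutation $\Lambda$ and its integrality axioms. We prove the theorem in three steps.

**Step I: One assignment for each orientation.** An *orientation* $o$ chooses an end $o(e)$ of every edge. For $\bar z\in(0,1)^E$, let $\bar v_o(\bar z)$ be the point with these values of the $z_e$, with $o_{e,u}=1$ exactly when $u=o(e)$, and with
$$w_u=\sum_{e:\,o(e)=u}z_e.$$
This point satisfies all the constraints and has $\tau=0$.

Only finitely many affine forms $\ell$ occur in $\Psi_G$, $\Lambda$ and the axioms. Hence we can fix $\bar z$ so that, for all these $\ell$ and all $o$, the equality $\ell(\bar v_o(\bar z))=0$ holds only if it holds identically in $\bar z$. Write $\bar v_o$ for the resulting point.

Let $\mu(\ell)$ be the number that occurs as the coefficient of more than $n/2$ of the variables $w_u$ in $\ell$. If there is no such number, put $\mu(\ell)=0$. Define
$$\operatorname{sgn}_o(\ell)=\begin{cases}\operatorname{sgn}\ell(\bar v_o)&\text{if }\ell(\bar v_o)\ne0,\\ \operatorname{sgn}\mu(\ell)&\text{otherwise.}\end{cases}$$
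Let $\alpha_o$ be the truth assignment under which $\ell\bowtie0$ holds exactly when $\operatorname{sgn}_o(\ell)\bowtie0$. This is well defined, since $\operatorname{sgn}_o(-\ell)=-\operatorname{sgn}_o(\ell)$.

A form with at most one variable $w_u$ has $\mu=0$, so it keeps its true sign at $\bar v_o$. Also, $\mu(\tau)=1$. Therefore $\alpha_o$ satisfies $\Psi_G$ and every integrality axiom.

**Step II: What one lemma excludes.**

**Lemma 6.2.** *Each clause of $\Lambda$ is false under $\alpha_o$ for at most a $2^{-\eta n/2}$ fraction of the orientations.*

*Proof.* Let $O$ be the set of orientations whose assignments falsify the clause, and assume $O\ne\emptyset$. The negation of the clause is a conjunction of literals $\ell\bowtie0$. All of them are true under $\alpha_o$ for every $o\in O$.

Let $F$ be the set of those forms in the clause that vanish at $\bar v_o$ for every $o\in O$. Call $u$ and $u'$ *equivalent* if $w_u$ and $w_{u'}$ have the same coefficient in every form of $F$.

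We claim that every equivalence class has at most $n/2$ vertices. Suppose that $u$ lies in a larger class. Then, for every $\ell\in F$, the coefficient of $w_u$ is $\mu(\ell)$.

Choose a convex combination $\bar v$ of the points $\bar v_o$, $o\in O$, at which no form of the clause outside $F$ vanishes. This is possible because each such form excludes only a proper affine subspace of the simplex of weights. Let $\bar v'$ arise from $\bar v$ by adding a small $\varepsilon>0$ to $w_u$. We check that every literal $\ell\bowtie0$ holds at $\bar v'$.

- Suppose $\ell\in F$. Then $\ell(\bar v')=\varepsilon\mu(\ell)$, whose sign is $\operatorname{sgn}_o(\ell)$ for $o\in O$. So the literal holds.
- Suppose $\ell\notin F$. Then $\bowtie$ is not $=$. If it is $\ge$ or $>$, then $\ell(\bar v_o)\ge0$ for all $o\in O$, so $\ell(\bar v)>0$. If it is $\ne$, then $\ell(\bar v)\ne0$. In both cases the literal holds at $\bar v'$ for small $\varepsilon$.

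Thus the clause is false at a real point. This is impossible for an $\mathbb R$-lemma, which proves the claim.

By expansion, at least $\frac12\sum_C\eta|C|=\eta n/2$ edges join different classes, where $C$ ranges over the classes. Let $e=\{u,u'\}$ be such an edge. Choose $\ell\in F$ in which $w_u$ and $w_{u'}$ have different coefficients $c_u\ne c_{u'}$, and let $c_e$ be the coefficient of $z_e$.

For $o\in O$, the function $\bar z\mapsto\ell(\bar v_o(\bar z))$ vanishes identically. Its coefficient at $z_e$ is $c_e+c_{o(e)}$, so $c_{o(e)}=-c_e$. This determines $o(e)$. Hence all orientations in $O$ agree on at least $\eta n/2$ edges. ∎

**Step III: Counting.**

*Proof of Theorem 6.1.* By Step I, every $\alpha_o$ must falsify a clause of $\Lambda$. Lemma 6.2 gives $|\Lambda|\ge2^{\eta n/2}$. ∎

## 7 Discussion and Conclusion

General branching, cutting and learning can need exponentially many arithmetic steps, even when they are combined and propositional reasoning is free. As with the circuit bound of [1], no complexity assumption is needed, because the variables range over more values than a small object can distinguish.

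The instances also indicate what a solver is missing. They multiply a bit by another variable, and the proofs cannot introduce further products of this kind. For instance, $\Psi_G$ becomes easy with new variables $m_{e,u}=\min(z_e,o_{e,u})$. One derives $w_u\le\sum_{e\in\delta(u)}m_{e,u}$ and $m_{e,u}+m_{e,u'}\le z_e$ locally, and adds these inequalities. Our bounds do not apply to solvers that build such extended formulations.

Two questions remain. The first is the propositional case of R(CP). Counting splits cannot settle it, since $d$ split sets cover every integer-free polytope in $[0,1]^d$. The second is whether $\mathrm{spl}(P)$ can be nearly exponential in the encoding length of a pure integer program, rather than in its square root.

## A Additional material on Section 4

*Proof of Remark 4.4.* (a) Put $M=(2^{n+1})!$ and $\rho(t)=t-M\,\mathsf{div}_M(t)$. For each conjunct $\mathsf{step}(b,r,s,u)$, consider the five atoms
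$$b\ge0,\qquad b\le1,\qquad\rho(s-2r)\le Mb,\qquad\pm\big(\rho(s-2r)-\rho(u)\big)\le M(1-b).$$
Over $\mathbb Z$, each of the two disjuncts of $\mathsf{step}$ implies each of these atoms. This gives $30n$ lemmas in total.

Conversely, the five atoms imply $b\in\{0,1\}$ and $s\equiv2r+bu\pmod M$. All these atoms, together with $z_0=0$ and $y_n+z_n=1$, thus imply $q(y_0+kx_0)\equiv1\pmod M$. This is impossible, since $q\ge2$ divides $M$. The negation of their conjunction is one more $\mathbb Z$-lemma, and it completes the refutation.

(b) Write each equation of $\Phi_n$ as two inequalities $t\ge0$. Replace each inequality by its term, $\vee$ by $\max$, and $\wedge$ by $\min(a,b)=-\max(-a,-b)$. This yields a term $\xi$ such that $\xi\ge0$ is equivalent to $\Phi_n$. At most two lemmas per gate derive $\xi\ge0$ from $\Phi_n$, and the unit clause $\xi<0$ is valid over $\mathbb Z$. ∎

## B Additional material on Section 5

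*Proof of Corollary 5.2.* Let $P=P_{n,1}$. Under an affine map with integer coefficients, the preimage of a split set is a split set or is empty. So if such a map sends $P$ into $Q$, then $\mathrm{spl}(Q)\ge\mathrm{spl}(P)\ge2^n$. It suffices to construct $Q$ with such a map and without integer points.

(a) We aggregate the constraints, as in [4]. Translate $P$ by an integer vector into the nonnegative orthant, and add slack variables. This gives equations $E_1(\bar s)=\dots=E_m(\bar s)=0$ in $O(n)$ nonnegative variables, with $m=O(n)$ and no nonnegative integer solution.

With one further slack variable, add $E_0(\bar s):=\sum_is_i-B=0$. Here $B$ is a positive integer of $O(n)$ bits that bounds the sum of the other variables on $P$.

Let the integer $C\ge1$, of $O(n)$ bits, bound the absolute values of all coefficients and constants in $E_1,\dots,E_m$. Put $W=C(B+2)+1$, and define $Q$ by $\bar s\ge0$ and
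$$W^mE_0(\bar s)+\sum_{i=1}^mW^{i-1}E_i(\bar s)=0.\tag{3}$$
The coefficients of the variables in (3) are positive and have $O(n^2)$ bits. The translation and the slacks define an integer affine map from $P$ into $Q$.

Suppose $\bar s\in Q$ is integral. For $i\ge1$,
$$|E_i(\bar s)|\le C\big(E_0(\bar s)+B+1\big)\le(W-1)\max(1,|E_0(\bar s)|).$$
If $E_0(\bar s)\ne0$, the sum in (3) has absolute value at most $(W^m-1)|E_0(\bar s)|$, which contradicts (3). Hence $E_0(\bar s)=0$, and $|E_i(\bar s)|<W$ for all $i$. Reducing (3) modulo $W$ gives $E_1(\bar s)=0$. Dividing by $W$ and repeating gives $E_i(\bar s)=0$ for all $i$, a contradiction.

(b) Add a variable fixed to $1$. For each variable $v$, including this one, add $O(n)$ variables with $v^{(0)}=v$ and $v^{(j+1)}=2v^{(j)}$. Expand every coefficient and constant of $P$ in binary, and replace $2^jv$ by $v^{(j)}$. The resulting polytope $Q$ is the image of $P$ under an integer affine map. An integer point of $Q$ would project to an integer point of $P$, so there is none. ∎
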